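\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dom}{dom}

\title{One-Variable Loop Termination: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear-constraint loop relates the current and next values of its variables by a system of linear inequalities. Carelli proved that termination of such loops over one integer variable is decidable in polynomial time if the Reachability Conjecture on generalized Collatz sequences holds. We give a short, self-contained proof of this theorem. It rests on a single criterion: under the conjecture, a loop has an infinite trace exactly when it has a cycle on one integer or on two consecutive integers, or when it escapes to infinity over the reals and no two of its constraints form a thin strip. The criterion is tested by comparing constraints in pairs. Neither recession cones nor integer programming are needed. We also give a one-paragraph proof that a one-variable loop with a cycle has a cycle of length at most two.
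\end{abstract}

\section{Introduction}

Whether a program can run forever is undecidable in general, so much of termination analysis concerns restricted classes of programs. A basic class is that of Single-Path Linear-Constraint Loops (SLCs),
\[
\textbf{while}\ (C\boldsymbol{x}\le c)\ \textbf{do}\ A\begin{pmatrix}\boldsymbol{x}\\ \boldsymbol{x}'\end{pmatrix}\le b,
\]
where one iteration may replace $\boldsymbol{x}$ by any $\boldsymbol{x}'$ that satisfies the constraints. The question is whether some initial state admits an infinite computation.

For deterministic affine updates, this question is decidable over the reals~\cite{Tiwari}, the rationals~\cite{Braverman} and the integers~\cite{HOW}. For nondeterministic SLCs over the reals, it was settled first for two variables~\cite{GLOW} and very recently for any number of variables~\cite{KOW}. The survey~\cite{Survey} describes the wider area.

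Over the integers, even one variable is difficult. Carelli~\cite{Carelli} showed that one-variable SLCs encode open questions about generalized Collatz sequences, and isolated these questions as the \emph{Reachability Conjecture}. The main theorem of~\cite{Carelli} states that, if the conjecture holds, termination of one-variable SLCs is decidable in polynomial time.

The proof in~\cite{Carelli} is, to our knowledge, the only earlier one. It computes a Minkowski--Weyl decomposition of the transition polyhedron and classifies its recession cone, which leads to four lemmas with 28 cases in total. Cycles require a further case analysis, and the running time relies on Lenstra's algorithm~\cite{Lenstra}.

In this paper we prove the same theorem, under the same hypothesis, from four short lemmas that use no outside results. Three observations account for the simplification. First, a cycle forces a cycle of length at most two at the midpoint of its range. Second, far from the origin a state with a real successor also has an integer successor, unless two parallel constraints lie too close together. Third, if a loop without cycles has a trace that changes sign infinitely often, then the whole loop is a strip.

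Several ingredients come from earlier work. We take from~\cite{Carelli} the division into cycles and self-avoiding traces, the bound of two on the cycle length, and the link between the number of residues covered by a strip and weak Collatz mappings. Extreme states and an anti-diagonal also appear in Carelli's argument for cycles. Comparing each lower bound with each upper bound is Fourier--Motzkin elimination, and using the gap between them to guarantee an integer solution is the idea behind the dark shadow in Pugh's Omega test~\cite{Pugh}. Our infinite traces come from recurrent sets in the sense of~\cite{Gupta}.

The paper is arranged as follows.

\textbf{Section~\ref{sec:prelim}} fixes the notation and describes a loop by lower and upper bounds.

\textbf{Section~\ref{sec:cycles}} reduces arbitrary cycles to short ones.

\textbf{Section~\ref{sec:collatz}} recalls the conjecture and defines thin loops, the only loops to which we apply it.

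\textbf{Section~\ref{sec:traces}} treats self-avoiding traces and derives the main theorem.

\textbf{Section~\ref{sec:proofs}} contains the complete proofs of the four lemmas.

\textbf{Section~\ref{sec:conclusion}} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For $P\subseteq\RR^2$ and $x\in\RR$, the \emph{slice} of $P$ at $x$ and the \emph{domain} of $P$ are
\[
P_x:=\{y\in\RR\mid (x,y)\in P\},\qquad \dom(P):=\{x\in\RR\mid P_x\neq\emptyset\}.
\]
If $P$ is convex, both sets are intervals.

\subsection{Loops}

From now on, an \emph{SLC} is a finite system of non-strict linear inequalities in two unknowns $x$ and $y$, with integer coefficients written in binary. Here $x$ is the current value and $y$ the next one, and the loop condition is part of the system. We write $\cR\subseteq\RR^2$ for the solution set, which is convex, and use the same letter for the loop.

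The inequalities that do not involve $y$ confine $x$ to an interval $G$. Each of the others can be written as $y\ge \ell(x)$ or $y\le u(x)$ for a rational affine function $\ell$ or $u$. We call these functions the \emph{lower bounds} and \emph{upper bounds} of $\cR$. For $x\in G$, the slice $\cR_x$ consists of the reals that are at least every $\ell(x)$ and at most every $u(x)$. Hence
\begin{equation}\label{eq:dom}
\dom(\cR)=\{x\in G\mid \ell(x)\le u(x)\text{ for every lower bound $\ell$ and upper bound $u$}\}.
\end{equation}

A \emph{state} is an integer. A \emph{transition} is an integer point $(x,y)\in\cR$, and we then call $y$ a \emph{successor} of $x$. A \emph{trace} is a sequence of states in which each term after the first is a successor of the one before. The loop \emph{terminates} if it has no infinite trace.

\subsection{Cycles and Self-avoiding Traces}

A \emph{cycle} is a trace $s_1,\dots,s_k,s_1$ with $k\ge1$. Repeating it gives an infinite trace. An infinite trace $s_1,s_2,\dots$ with pairwise distinct terms is \emph{self-avoiding}. Such a trace satisfies $|s_i|\to\infty$, because a bounded interval contains finitely many integers. In a loop without cycles, every infinite trace is self-avoiding.

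\section{Cycles}\label{sec:cycles}

We say that $\cR$ has a \emph{short cycle} if, for some $k\in\ZZ$, it contains either the point $(k,k)$ or both of the points $(k,k+1)$ and $(k+1,k)$. The following lemma gives the cycle bound of~\cite[Section~3]{Carelli}.

\begin{lemma}\label{lem:cycle}
Every SLC with a cycle has a short cycle.
\end{lemma}

\begin{proof}[Sketch of proof]
Let $\sigma$ be the sum of the least and the greatest state of the cycle. The four transitions into and out of these two states span a piece of the line $x+y=\sigma$ on both sides of the diagonal (Figure~\ref{fig:cycle}). This piece contains a short cycle. The full proof is in Section~\ref{sec:proofs}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[step=1,very thin,gray] (0,0) grid (5,5);
\draw[->] (0,0)--(5.6,0) node[right]{$x$};
\draw[->] (0,0)--(0,5.6) node[above]{$y$};
\draw[dashed] (0,0)--(5,5);
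\draw[thick] (0,3)--(3,5);
\draw[thick] (2,0)--(5,2);
\draw[thick,red] (1.2,3.8)--(3.8,1.2);
\fill (0,3) circle (3pt) node[left]{\small $(0,3)$};
\fill (3,5) circle (3pt) node[above]{\small $(3,5)$};
\fill (5,2) circle (3pt) node[right]{\small $(5,2)$};
\fill (2,0) circle (3pt) node[below]{\small $(2,0)$};
\fill[red] (2,3) circle (3pt);
\fill[red] (3,2) circle (3pt);
\end{tikzpicture}
\caption{The cycle $0,3,5,2,0$ forces the short cycle $2,3,2$ on the line $x+y=5$.}
\label{fig:cycle}
\end{figure}

\section{Generalized Collatz sequences}\label{sec:collatz}

Fix integers $d\ge2$, $m\ne0$ and $a$ with $\gcd(m,d)=1$. The associated \emph{weak Collatz mapping} is $T(x):=\lfloor (mx-a)/d\rfloor$. Equivalently, for integers $x$ and $y$,
\begin{equation}\label{eq:T}
y=T(x)\iff mx-dy\in\{a,a+1,\dots,a+d-1\}.
\end{equation}
Carelli~\cite[Section~4]{Carelli} proposed the following weakening of a conjecture of Matthews and Watts~\cite{MW}. Closely related iteration problems are studied in~\cite{DM}.

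\begin{conjecture}[Reachability Conjecture]\label{conj}
For every weak Collatz mapping $T$ and every $n\in\ZZ$, if the orbit $n,T(n),T^2(n),\dots$ is unbounded, then it contains a term $x$ with $mx\equiv a\pmod d$.
\end{conjecture}

To connect the conjecture with loops, consider a lower bound $\ell$ and an upper bound $u$ of the same slope. Write the slope as $m/d$ with $d\ge1$ and $\gcd(m,d)=1$. Then there are rationals $p,q$ with $u(x)=(mx-p)/d$ and $\ell(x)=(mx-q)/d$, so that
\begin{equation}\label{eq:strip}
\ell(x)\le y\le u(x)\iff p\le mx-dy\le q .
\end{equation}

\begin{definition}
Such a pair $(\ell,u)$ is \emph{thin} if fewer than $d$ integers $r$ satisfy $p\le r\le q$. An SLC is \emph{thin} if it has a thin pair of bounds.
\end{definition}

The next lemma, proved in Section~\ref{sec:proofs}, is our only use of the conjecture.

\begin{lemma}\label{lem:thin}
If the Reachability Conjecture holds, then no thin SLC has a self-avoiding trace.
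\end{lemma}

\begin{example}
The loop given by $x\ge3$ and $1\le 4x-3y\le2$, taken from~\cite{Carelli}, is thin. It applies $x\mapsto\lfloor 4x/3\rfloor$ until it meets a multiple of $3$. If we relax the second constraint to $0\le 4x-3y\le 2$, the loop is no longer thin, and it runs forever.
\end{example}

\section{Self-avoiding Traces}\label{sec:traces}

We now come to the main theorem, first proved in~\cite[Section~5]{Carelli}.

\begin{theorem}\label{thm:main}
Assume the Reachability Conjecture. Then a one-variable SLC has an infinite trace if and only if
\begin{equation}\label{eq:criterion}
\text{it has a short cycle, or it escapes and is not thin.}\tag{$*$}
\end{equation}
Condition~\eqref{eq:criterion} can be tested in polynomial time. Hence, under the conjecture, termination of one-variable SLCs over the integers is decidable in polynomial time.
\end{theorem}

Here escaping is the following property, which involves no integrality constraints.

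\begin{definition}
An SLC $\cR$ \emph{escapes} if at least one of the following holds.
\begin{enumerate}
\item[(E1)] $\dom(\cR\cap\{y\ge x+1\})$ is unbounded above.
\item[(E2)] $\dom(\cR\cap\{y\le x-1\})$ is unbounded below.
\item[(E3)] $\dom(\cR)=\RR$, and some lower bound and some upper bound have a common slope $\alpha<-1$.
\end{enumerate}
\end{definition}

The three conditions correspond to traces that tend to $+\infty$, tend to $-\infty$, or oscillate. The loops $y=x+1$, $y=x-1$ and $y=1-2x$ are respective examples. The next two lemmas hold unconditionally, and their full proofs are in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:necessary}
If an SLC has an infinite trace but no cycle, then it escapes.
\end{lemma}

\begin{proof}[Sketch of proof]
A trace of eventually constant sign gives (E1) or (E2). Any other trace forces $\dom(\cR)=\RR$, so no lower bound can cross an upper bound. This leads to (E3).
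\end{proof}

\begin{lemma}\label{lem:sufficient}
If an SLC escapes and is not thin, then it has a self-avoiding trace.
\end{lemma}

\begin{proof}[Sketch of proof]
Far from the origin, every nonempty slice contains an integer. So real steps away from the origin can be replaced by integer steps.
\end{proof}

The main theorem follows by combining the four lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:criterion} holds, then a short cycle or Lemma~\ref{lem:sufficient} provides an infinite trace. Conversely, suppose that $\cR$ has an infinite trace and no short cycle. By Lemma~\ref{lem:cycle} it has no cycle, so the trace is self-avoiding. Then $\cR$ escapes by Lemma~\ref{lem:necessary}, and it is not thin by Lemma~\ref{lem:thin}.

We test \eqref{eq:criterion} as follows.
\begin{itemize}
\item \emph{Short cycle.} Substitute $(k,k)$ into the system, and separately substitute both $(k,k+1)$ and $(k+1,k)$. Each substitution gives linear inequalities in the single unknown $k$. They define an interval, and rounding its endpoints shows whether it contains an integer.
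\item \emph{Thinness.} For every lower and upper bound of equal slope, compute $m,d,p,q$ and test whether $\lfloor q\rfloor-\lceil p\rceil+1<d$.
\item \emph{Escape.} Compute the three domains by~\eqref{eq:dom}, adding the lower bound $x+1$ for (E1) and the upper bound $x-1$ for (E2). Each domain is an interval given by inequalities in the single unknown $x$. For (E3), also compare slopes.
\end{itemize}
For a system of $K$ inequalities, this takes $O(K^2)$ arithmetic operations, comparisons, roundings and gcd computations. Every number involved has bit length linear in the input size, so the test runs in polynomial time.
\end{proof}

\begin{remark}
Without the conjecture, the test is still correct on every loop that has a short cycle, does not escape, or is not thin. It is also correct if, for some thin pair, $[p,q]$ contains at most one integer, which is automatic when $d\le2$. Indeed, if there is no such integer, there are no transitions. If there is exactly one, then $d\ge2$ and every infinite trace satisfies $d(s_{i+2}-s_{i+1})=m(s_{i+1}-s_i)$. So every power of $d$ divides $s_2-s_1$, and $(s_1,s_2)$ gives a short cycle. This exception is also treated unconditionally in~\cite{Carelli}.
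\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Cycles}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
If the cycle uses a transition $(k,k)$, we are done, so assume that it does not. Let $s_{\min}$ and $s_{\max}$ be its least and greatest states, and put $\sigma:=s_{\min}+s_{\max}$. Every transition $(x,y)$ of the cycle that involves $s_{\min}$ has $x+y\le\sigma$, and every one that involves $s_{\max}$ has $x+y\ge\sigma$. A transition leaving $s_{\min}$ and a transition entering $s_{\max}$ both satisfy $y-x\ge1$. Hence the segment between them contains a point with $x+y=\sigma$ and $y-x\ge1$. In the same way, a transition entering $s_{\min}$ and a transition leaving $s_{\max}$ yield a point with $x+y=\sigma$ and $y-x\le-1$. By convexity, $\cR$ contains these two points, and therefore every point with $x+y=\sigma$ and $|y-x|\le1$. In particular it contains $(\lfloor\sigma/2\rfloor,\lceil\sigma/2\rceil)$ and $(\lceil\sigma/2\rceil,\lfloor\sigma/2\rfloor)$, which form a short cycle.
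\end{proof}

\subsection{Generalized Collatz Sequences}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Take a thin pair, written as in~\eqref{eq:strip}, and put $a:=\lceil p\rceil-1$. Since $[p,q]$ contains fewer than $d$ integers, every transition $(x,y)$ satisfies
\[
a<mx-dy<a+d .
\]
If $d=1$, there are no transitions. If $d\ge2$, then $m\neq0$ because $\gcd(m,d)=1$, so $d,m,a$ define a weak Collatz mapping $T$. By the displayed inequalities and~\eqref{eq:T}, every transition has $y=T(x)$ and $mx\not\equiv a\pmod d$. A self-avoiding trace would thus be an unbounded orbit of $T$ that contradicts Conjecture~\ref{conj}.
\end{proof}

\subsection{Self-avoiding Traces}

\begin{proof}[Proof of Lemma~\ref{lem:necessary}]
Let $s_1,s_2,\dots$ be an infinite trace. It is self-avoiding, so $|s_i|\to\infty$. If $s_i\to+\infty$, then $s_{i+1}\ge s_i+1$ for infinitely many $i$, and (E1) holds. If $s_i\to-\infty$, then (E2) holds in the same way.

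Otherwise the trace is unbounded both above and below, and it changes sign infinitely often. The interval $\dom(\cR)$ contains every $s_i$, so $\dom(\cR)=G=\RR$. The loop has a lower bound, since otherwise an increasing transition $(x,y)$ of the trace would give $(x,x)\in\cR$, which is a cycle. A decreasing transition shows likewise that it has an upper bound. By~\eqref{eq:dom}, $\ell\le u$ on all of $\RR$ for every lower bound $\ell$ and upper bound $u$. Hence all bounds have the same slope $\alpha$.

It follows that $s_{i+1}-\alpha s_i$ is bounded, so $s_{i+1}/s_i\to\alpha$. The sign changes give $\alpha\le0$, and $|s_i|\to\infty$ gives $|\alpha|\ge1$. If $\alpha=-1$, then membership in $\cR$ depends only on $x+y$, and $s_1,s_2,s_1$ is a cycle. So $\alpha<-1$, and (E3) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sufficient}]
Choose $N$ such that $|u(x)-\ell(x)|\ge1$ whenever $|x|\ge N$ and $\ell,u$ are a lower and an upper bound of different slopes. We claim that every integer $x\in\dom(\cR)$ with $|x|\ge N$ has a successor.

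This is clear if $\cR_x$ is unbounded. Otherwise $\cR_x=[\ell(x),u(x)]$ for some lower bound $\ell$ and upper bound $u$. If their slopes differ, this interval has length at least $1$ and contains an integer. If their slopes agree, write the pair as in~\eqref{eq:strip}. It is not thin, so $[p,q]$ contains $d$ consecutive integers. One of them, say $r$, is congruent to $mx$ modulo $d$, and $(mx-r)/d$ is a successor of $x$. This proves the claim.

Suppose that (E1) holds. The domain in (E1) is an interval, so it contains every sufficiently large integer $x$. For such $x$, the interval $\cR_x$ contains a real $y\ge x+1$ and, by the claim, an integer $z$. It therefore contains $\max(z,x+1)$, which lies between $z$ and $y$. Thus every sufficiently large integer has a larger successor. Under (E2), the same argument with $\min(z,x-1)$ shows that every sufficiently negative integer has a smaller successor. Under (E3), the claim gives a successor $y$ of every integer $x$ with $|x|\ge N$. The two bounds of slope $\alpha$ force $y=\alpha x+O(1)$, so $|y|>|x|$ once $|x|$ is large enough.

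In each case, we start far enough from the origin and repeatedly take such successors. The resulting infinite trace has strictly increasing absolute values, so it is self-avoiding.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved Carelli's theorem by reducing termination of a one-variable SLC to three elementary tests: for a short cycle, for escape and for thinness. The result remains conditional on the Reachability Conjecture, which enters once, to exclude self-avoiding traces in thin loops. By the reduction in~\cite[Section~4]{Carelli}, an unconditional decision procedure would settle open instances of that conjecture.

\begin{thebibliography}{99}

\bibitem{Survey}
A.~M. Ben-Amram, S.~Genaim, J.~Ouaknine and J.~Worrell.
Termination analysis of linear-constraint programs.
\emph{Foundations and Trends in Programming Languages}, 10(1--2):1--145, 2026.

\bibitem{Braverman}
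M.~Braverman.
Termination of integer linear programs.
In \emph{CAV 2006}, LNCS 4144, pages 372--385.

\bibitem{Carelli}
M.~Carelli.
Loop termination and generalized Collatz sequences.
In \emph{ICALP 2026}, LIPIcs 374, pages 175:1--175:21. arXiv:2605.15094.

\bibitem{DM}
A.~Dubickas and M.~J. Mossinghoff.
Lower bounds for Z-numbers.
\emph{Mathematics of Computation}, 78(267):1837--1851, 2009.

\bibitem{GLOW}
Q.~Guilmant, E.~Lefaucheux, J.~Ouaknine and J.~Worrell.
The 2-dimensional constraint loop problem is decidable.
In \emph{ICALP 2024}, LIPIcs 297, pages 140:1--140:21.

\bibitem{Gupta}
A.~Gupta, T.~A. Henzinger, R.~Majumdar, A.~Rybalchenko and R.-G. Xu.
Proving non-termination.
In \emph{POPL 2008}, pages 147--158.

\bibitem{HOW}
M.~Hosseini, J.~Ouaknine and J.~Worrell.
Termination of linear loops over the integers.
In \emph{ICALP 2019}, LIPIcs 132, pages 118:1--118:13.

\bibitem{KOW}
T.~Karimov, J.~Ouaknine and J.~Worrell.
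Termination is decidable for linear constraint loops over the reals.
arXiv:2612.11770, 2026.

\bibitem{Lenstra}
H.~W. Lenstra, Jr.
Integer programming with a fixed number of variables.
\emph{Mathematics of Operations Research}, 8(4):538--548, 1983.

\bibitem{MW}
K.~R. Matthews and A.~M. Watts.
A generalization of Hasse's generalization of the Syracuse algorithm.
\emph{Acta Arithmetica}, 43(2):167--175, 1984.

\bibitem{Pugh}
W.~Pugh.
A practical algorithm for exact array dependence analysis.
\emph{Communications of the ACM}, 35(8):102--114, 1992.

\bibitem{Tiwari}
A.~Tiwari.
Termination of linear programs.
In \emph{CAV 2004}, LNCS 3114, pages 70--82.

\end{thebibliography}

\end{document}
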